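# OPTIMAL REPORTING OF LIKELIHOODS WITH NON-GAUSSIAN SYSTEMATIC UNCERTAINTIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Parton Distributions Working Group of the Run II workshop asked every experiment to make its likelihood available. We determine how much must be reported for this purpose. Consider $N$ bins and any number of independent non-Gaussian systematic uncertainties, comparable in total to the Gaussian errors. A random selection of $O(N^{3/2}/\epsilon)$ of them, with integer multiplicities and one covariance matrix, reproduces the probability of every set of outcomes under every theory to within $\epsilon$. The usual method, which replaces small uncertainties by Gaussians, can require of order $N^2/\epsilon^2$. Up to a logarithm the report takes $N^{5/2}/\epsilon$ bits, and for small $\epsilon\ge N^{-1/2}$ we prove that no format is shorter. For symmetric uncertainties the optimal size is $N^{7/3}/\epsilon^{2/3}$. The error bound carries over to confidence levels and posterior distributions in any global fit.

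## INTRODUCTION

The data that constrain parton distribution functions (PDFs) are increasingly limited by systematic uncertainties. A PDF uncertainty can then be no better than the likelihood supplied by the experiments. The working group of Ref. [1] closed its report with a Manifesto, which asks that this likelihood be made computable and be preserved. In the same report, Giele, Keller and Kosower wrote the likelihood as an integral over independent sources of uncertainty. They appealed to the central limit theorem for the case in which no source dominates.

For a measurement with $N$ bins and $K$ sources, two questions follow:

- Which sources must be reported if every later fit is to be right within a given error?
- How short can such a report be?

Full statistical models are now published [2]. They are exact, but their size grows with $K$, which can reach several thousand [3]. Several shorter formats exist. Fichet [3] combines the small sources into a Gaussian. The simplified likelihood of Buckley *et al.* [4] adds the skewness of each bin, and allows selected sources to be kept exactly. Berger [5] linearizes the sources and gives them Gaussian constraints, while Coccaro *et al.* [6] fit a neural network to the likelihood. These formats have been validated on examples. To our knowledge none comes with a bound on the error in the joint distribution of the bins, and no lower bound on the size of a report is known.

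The closest mathematical result concerns sums of independent random basis vectors. Such a sum is close to a discretized Gaussian plus a number of summands polynomial in the dimension and the inverse error [7].

We answer both questions with bounds that match up to a logarithm. The work is divided as follows:

- THE METHOD. Sections 1 and 2 define the report and show why keeping only the large sources is inefficient.
- ITS ERROR AND LENGTH. Sections 3 and 4 bound the error, for sources of any shape, and count the sources that remain.
- OPTIMALITY. Section 5 bounds the size of every possible format.
- PDF UNCERTAINTIES. Section 6 propagates the error to a global fit.

Sampling with inverse-probability weights goes back to Maurey [8] and is the basis of spectral sparsification [9]. Treating one summand at a time is Lindeberg's method, and bounding a martingale through the smoothness of a distance is standard in Banach spaces [10]. What is new is to use convolution powers as weights, to cancel the resulting covariance error exactly, and to prove that the outcome is optimal.

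## 1. Outline of the Method

### 1.1 The likelihood

Let $t(\lambda)$ be the prediction for the $N$ bins, given PDFs $\lambda$. The data are

$$x=t(\lambda)+Y,\qquad Y=Z+\sum_{k=1}^K V_k .$$

The vector $Z$ collects the Gaussian errors, statistical and systematic, and has covariance $C_0$. We choose coordinates in which $C_0\ge I$, where matrix inequalities refer to quadratic forms.

The sources $V_k$ are independent of each other and of $Z$. Each has mean zero, covariance $C_k$ and an arbitrary distribution $f_k$. It may be discrete, or a nonlinear function of a nuisance parameter. We call it *linear* if $V_k=a_ku_k$, with a fixed shift vector $a_k$ and a scalar $u_k$ of unit variance.

Write $\gamma_C$ for the centered Gaussian of covariance $C$, and $*$ for convolution. The likelihood is $p(x-t(\lambda))$, where

$$p=\gamma_{C_0}*f_1*\cdots*f_K .$$

Multiplicative errors and Poisson counts are discussed in Section 6.

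### 1.2 The measure of accuracy

We use the Hellinger distance $H$ and the triangular discrimination $\Delta$ [11],

$$H^2(p,r)=\int(\sqrt p-\sqrt r)^2,\qquad \Delta(p,r)=\int\frac{(p-r)^2}{p+r}.$$

They satisfy

$$H^2\le\Delta\le2H^2,\qquad H^2\le\|p-r\|_1\le2H. \tag{1}$$

Hence $H\le\epsilon$ fixes every probability to within $\epsilon$. None of $H$, $\Delta$ and $\|p-r\|_1$ increases when the same random operation, such as a convolution, is applied to both densities. Pointwise maximization gives

$$\Delta(p,r)=\sup_{|g|\le1}\int\big[\,2g\,(p-r)-g^2(p+r)\,\big]. \tag{2}$$

For lower bounds, let a statistic $Q$ have means that differ by $\mu$ under $p$ and $r$, and variance at most $v$ under both. Center $Q$ midway between its two means. The Cauchy–Schwarz inequality gives $\mu^2\le\Delta\,(2v+\mu^2/2)$, so that

$$H^2\ge\frac{\mu^2}{4v+\mu^2}. \tag{3}$$

### 1.3 The report

Give each source a multiplicity $w_k\in\{0,1,2,\dots\}$, and define

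$$p_w=\gamma_{G_w}*f_1^{*w_1}*\cdots*f_K^{*w_K},\qquad G_w=C_0+\sum_k(1-w_k)C_k . \tag{4}$$

We require $G_w$ to be positive definite. The density $p_w$ has the same mean and covariance as $p$.

The report consists of $G_w$ and the sources with $w_k>0$, each listed once with its multiplicity. A linear source remains a single nuisance parameter, whose distribution is that of a sum of $w_k$ independent copies of $u_k$.

**Sampling rule.** Fix positive integers $n_k$. Start from $w=(1,\dots,1)$ and visit the sources in turn, writing $G$ for the current value of $G_w$.

- If $G-(n_k-1)C_k\ge I/2$, set $w_k=n_k$ with probability $1/n_k$, and $w_k=0$ otherwise.
- If not, leave $w_k=1$. We call this a veto.

The rule maintains $G_w\ge I/2$. It uses neither the theory nor the observed data.

## 2. Two Examples

### 2.1 The simplest example

Take $N/\tau$ skewed sources of equal variance $\tau$, and put $n_k=s/\tau$ for some $s>\tau$. Cumulants add under convolution and $\mathbb E\,w_k=1$, so every cumulant of $p_w$ is correct on average. The errors from different sources add in quadrature.

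Each source contributes about $n_k\tau^3$ to the squared error of the third cumulant. The total is at most of order $Ns^2$, and about $N/s$ sources survive. Setting $Ns^2=\epsilon^2$ suggests that $N^{3/2}/\epsilon$ sources suffice.

This count is only a guide, since cumulants alone do not control $H$. Sections 3 and 4 give the proof.

### 2.2 A simple example: pruning

By *pruning* we mean keeping some sources unchanged and making the others Gaussian. This is Eq. (4) with every $w_k\in\{0,1\}$.

Let $u$ equal $2$ with probability $1/5$ and $-1/2$ otherwise. It has mean zero, variance one and third cumulant $3/2$. Take $C_0=I$, and give each bin $d$ sources of its own, distributed as $u/\sqrt d$. Then $K=Nd$.

Suppose that at least half of the sources are made Gaussian. The mean of $Q=\sum_iY_i^3$ changes by at least $3N/(4\sqrt d)$. Its variance is $O(N)$ in both models, because the bins are independent and have bounded sixth moments. Equation (3) gives

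$$H^2\ge c\,\min(1,N/d).$$

Here and below, $c$, $c'$, $c_1$, $c_2$ denote positive absolute constants.

Now take $d$ to be a small multiple of $N/\epsilon^2$. For small $\epsilon$, pruning must keep of order $N^2/\epsilon^2$ sources, although each carries only a fraction $1/(2d)$ of the variance of its bin. By continuity this remains true after a small perturbation that makes the shift vectors non-parallel. Thus the absence of a dominant source does not justify a Gaussian likelihood when there are many bins.

## 3. Generalization: the Error of the Report

We measure how non-Gaussian a source is, when seen through part of the Gaussian errors, by

$$h_k=H\big(f_k*\gamma_{I/4},\ \gamma_{C_k+I/4}\big).$$

**Result 1.** *For any sources with finite covariances and any choice of the $n_k$, the sampling rule gives*

$$\mathbb E\,H^2(p_w,p)\le36\sum_{k:\,n_k\ge2}n_kh_k^2 . \tag{5}$$

There is no explicit dependence on $N$, and $p$ need not be close to a Gaussian. To prove the bound we follow $\Phi(r)=\Delta(r,p)$ as the sources are visited.

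### 3.1 Smoothness of the distance

At each point the integrand of $\Phi$ is

$$\varphi(r)=r-3p+\frac{4p^2}{r+p}.$$

Therefore $\psi_r=\varphi'(r)+1$ lies in $[-2,2]$, and

$$\varphi(r')-\varphi(r)-\varphi'(r)(r'-r)=\frac{4p^2(r'-r)^2}{(r+p)^2(r'+p)} .$$

The denominator is at least $p^2(r+r')$. For probability densities $r$ and $r'$, whose difference integrates to zero, we obtain

$$0\le\Phi(r')-\Phi(r)-\int\psi_r\,(r'-r)\le4\Delta(r',r). \tag{6}$$

### 3.2 One source

Consider a step with $n_k\ge2$ and no veto. Condition on the earlier steps and drop the index $k$. Define

$$F_j=f^{*j}*\gamma_{G-(j-1)C},\quad 0\le j\le n,\qquad D=f-\gamma_C .$$

For $j\le n-2$,

$$F_{j+2}-2F_{j+1}+F_j=f^{*j}*D*D*\gamma_{G-(j+1)C}.$$

The last Gaussian has covariance at least $I/2$, so each factor $D$ can be paired with its own $\gamma_{I/4}$. By Eq. (1), $\|D*\gamma_{I/4}\|_1\le2h$. Each second difference therefore has $L^1$ norm at most $4h^2$.

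The function $U=F_n-F_0-n(F_1-F_0)$ is a sum of $n(n-1)/2$ second differences, counted with repetition. Hence

$$\|U\|_1\le2n(n-1)h^2 . \tag{7}$$

Next, $H(F_1,F_0)\le h$, since $G\ge I/4$. Let $|g|\le1$ and $\xi^2=\int g^2F_0$. The identity

$$F_1-F_0=2\sqrt{F_0}\,\big(\sqrt{F_1}-\sqrt{F_0}\big)+\big(\sqrt{F_1}-\sqrt{F_0}\big)^2$$

gives $\int g\,(F_1-F_0)\le2h\xi+h^2$. Inserting this in Eq. (2), and discarding the term $-\int g^2F_n$, we find

$$\Delta(F_n,F_0)\le\sup_{\xi\ge0}\big\{2n(2h\xi+h^2)+2\|U\|_1-\xi^2\big\}\le8n^2h^2 . \tag{8}$$

### 3.3 All sources

Let $\omega$ be the convolution of the other sources, with their current multiplicities, and put $r_j=F_j*\omega$. Before the step the density is $r_1$. Afterwards it is $r_n$ with probability $1/n$, and $r_0$ otherwise. The mean change of $\Phi$ is

$$\frac1n\big[\Phi(r_n)-\Phi(r_0)\big]-\big[\Phi(r_1)-\Phi(r_0)\big].$$

Expand both brackets about $r_0$, using the upper bound in Eq. (6) for the first and the lower bound for the second. By Eqs. (7) and (8), the mean change is at most

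$$\frac1n\int\psi_{r_0}\,(U*\omega)+\frac4n\,\Delta(r_n,r_0)\le4(n-1)h^2+32nh^2\le36nh^2 .$$

A veto, or a step with $n_k=1$, changes nothing. Initially $\Phi=0$. Summing over the steps and using $H^2\le\Delta$ proves Result 1. ∎

## 4. The Number of Sources

Put $q=3$ in general, and $q=4$ if every $V_k$ has the same distribution as $-V_k$. Let $\Gamma_k$ be distributed as $\gamma_{C_k}$. Then $V_k$ and $\Gamma_k$ have the same moments of degree below $q$. Assume that moments of degree $2q$ exist, discard any source that vanishes identically, and define

$$s_k=\max\big(\mathbb E|V_k|^{2q},\,\mathbb E|\Gamma_k|^{2q}\big)^{1/q},\qquad \Lambda=\sum_ks_k,\qquad R=\max\Big(1,\Big\|\sum_kC_k\Big\|\Big).$$

The matrix norm is the largest singular value. Note that $\|C_k\|\le\operatorname{tr}C_k\le s_k$.

**Result 2.** *For $0<\epsilon<1$, choose $n_k=\lceil s/s_k\rceil$, where*

$$s=\min\Big\{\frac14\Big(\frac{\epsilon^2}{1152\Lambda}\Big)^{1/(q-1)},\ \frac1{35R\ln4N}\Big\}.$$

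*With probability at least $1/2$, the sampling rule retains at most*

$$\frac{4\Lambda}{s}=\max\Big\{16\Lambda\Big(\frac{1152\Lambda}{\epsilon^2}\Big)^{1/(q-1)},\ 140R\Lambda\ln4N\Big\} \tag{9}$$

*sources. If the rule is repeated until this happens, then $\mathbb E\,H^2(p_w,p)\le\epsilon^2$. In particular, a report of this length with $H\le\epsilon$ exists.*

### 4.1 A bound on $h_k$

We first show that

$$h_k^2\le2\,(4s_k)^q . \tag{10}$$

Put $\sigma=4s_k$. Since $H^2\le2$, we may assume $\sigma\le1$. After rescaling by two, $h_k$ is the distance between the densities $P$ and $P'$ of $2V_k$ and $2\Gamma_k$, each convolved with $\gamma=\gamma_I$.

With $\hat v=v/|v|$ and the Hermite polynomials $\mathrm{He}_j$, Taylor's formula reads

$$\gamma(y-v)=\gamma(y)\sum_{j<2q}\frac{|v|^j}{j!}\,\mathrm{He}_j(\hat v\cdot y)+r_v(y),\qquad \|r_v\|_1\le\frac{|v|^{2q}}{\sqrt{(2q)!}} . \tag{11}$$

The bound follows from the integral form of the remainder and $\int\mathrm{He}_j^2\,\gamma=j!$.

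Average Eq. (11) over $v=2V_k$ and over $v=2\Gamma_k$, and subtract. The terms with $j<q$ cancel, and the remaining polynomial terms are mutually orthogonal. Thus $P-P'=\eta\gamma+r$, with

$$\int\eta^2\gamma\le4\sum_{j=q}^{2q-1}\frac{\sigma^j}{j!}\le0.88\,\sigma^q,\qquad \|r\|_1\le\frac{2\sigma^q}{\sqrt{720}} .$$

Also $\gamma\le\det(I+4C_k)^{1/2}P'\le e^{1/2}P'$. Equation (2) now gives

$$h_k^2\le\Delta(P,P')\le e^{1/2}\int\eta^2\gamma+2\|r\|_1\le2\sigma^q ,$$

which is Eq. (10).

### 4.2 Counting

If $n_k\ge2$, then $s_k<s$, $(n_k-1)s_k\le s$ and $n_ks_k\le2s$. Equations (5) and (10) give

$$\mathbb E\,H^2\le576\,(4s)^{q-1}\Lambda\le\epsilon^2/2 . \tag{12}$$

Draw all the multiplicities in advance, independently and without vetoes. The mean number that are nonzero is $\sum_k1/n_k\le\Lambda/s$. It is exceeded by more than a factor of four with probability at most $1/4$.

To control the vetoes we use the matrix Freedman inequality, Theorem 1.2 of Ref. [12], in the following form. Let $X_k$ be independent symmetric $N\times N$ matrices of mean zero, with $X_k\le aI$ and $\|\sum_k\mathbb EX_k^2\|\le b$. The probability that some partial sum has an eigenvalue of at least $\theta$ is then at most

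$$N\exp\Big[-\frac{\theta^2/2}{b+a\theta/3}\Big].$$

For $X_k=(w_k-1)C_k$ we have $X_k\le sI$ and $\mathbb EX_k^2=(n_k-1)C_k^2\le sC_k$. Take $a=s$, $b=sR$ and $\theta=1/4$. The probability is at most $Ne^{-1/(35sR)}\le1/4$.

Outside this event $G\ge3I/4$ at every step, while $(n_k-1)C_k\le sI\le I/4$. No veto then occurs. The bound (9) therefore holds with probability at least $1/2$, and conditioning on it at most doubles Eq. (12). This proves Result 2. ∎

### 4.3 Dependence on the number of bins

For linear sources with bounded $\mathbb E\,u_k^{2q}$ we have $s_k=O(|a_k|^2)$, and so $\Lambda=O(RN)$. At fixed $R$, Eq. (9) is $O(m_q)$ whatever the value of $K$, where

$$m_q=N\Big(\frac N{\epsilon^2}\Big)^{1/(q-1)},\qquad m_3=\frac{N^{3/2}}{\epsilon},\qquad m_4=\frac{N^{4/3}}{\epsilon^{2/3}} . \tag{13}$$

Large sources can be exempted by setting $n_k=1$. They are reported exactly, and $\Lambda$ and $R$ then refer only to the others.

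Alternatively, each source may have a Gaussian component carrying a fixed fraction of its variance, as a skew-normal distribution does. These components can be moved into $Z$. In coordinates with $C_0=I$, the value of $R$ is then bounded however small the statistical errors are.

## 5. The Optimal Size of a Report

Let $\mathcal E_q$ be the class of experiments with $C_0\ge I$, total covariance at most $2I$, and any number of linear sources with $|u_k|\le2$. For $q=4$ the $u_k$ are also symmetric.

A *format* of $B$ bits is any list of at most $2^B$ densities, fixed in advance. This includes any tables, code or network weights that fit in $B$ bits. Let $B_q(N,\epsilon)$ be the least $B$ for which some format contains a density within $H\le\epsilon$ of every member of $\mathcal E_q$.

**Result 3.** *There are absolute constants $N_0$ and $\epsilon_0>0$ with the following property. Let $N\ge N_0$ and $\epsilon\le\epsilon_0$, with $\epsilon\ge N^{-1/2}$ if $q=3$ and $\epsilon\ge N^{-5/2}$ if $q=4$. Then*

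$$c\,N m_q\le B_q(N,\epsilon)\le c'\,Nm_q\ln N . \tag{14}$$

*Moreover:*

*(a) Some member of $\mathcal E_q$ needs at least $c\,m_q$ sources in every report of the form (4) with $H\le\epsilon$.*

*(b) No method that uses only the covariance matrix and the distributions of the individual bins achieves $H\le\epsilon_0$ on all of $\mathcal E_q$.*

The lower limit on $\epsilon$ is the condition $m_q\le N^{q-1}$.

### 5.1 Writing the report in bits

In $\mathcal E_q$ we have $R=1$ and $\Lambda\le4N$. Result 2 supplies a report with $H\le\epsilon/2$ and $m=O(m_q)$ sources. We discretize it by moment matching, as is usual for Gaussian mixtures [13]. Let $\delta$ be a sufficiently large fixed power of $1/N$.

A retained source equals $We$, where $e$ is a unit vector and $W$ is a sum of $w_k$ independent terms bounded by $2|a_k|$. The bound on the total covariance gives $w_k|a_k|^2\le2$. By Hoeffding's inequality, $|W|$ exceeds $\rho=4\sqrt{\ln(2/\delta)}$ with probability at most $\delta$. Clipping $W$ to $[-\rho,\rho]$ therefore changes $p_w$ by at most $2\delta$ in $L^1$.

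Next replace the clipped distribution by its Gauss quadrature rule with $J=\lceil e^2\rho^2\rceil=O(\ln N)$ nodes, where $e$ in this formula is Euler's number. If it has fewer than $J$ atoms, leave it unchanged. The nodes lie in $[-\rho,\rho]$, and all moments of degree below $2J$ are preserved. Since $G_w\ge I/2$, Eq. (11) with $2J$ in place of $2q$ bounds the change in $L^1$ by

$$\frac{2(2\rho^2)^J}{\sqrt{(2J)!}}\le2e^{-J}\le\delta .$$

The report now consists of at most $N^2+m(N+2J)$ numbers, each of size polynomial in $N$. Because $G_w\ge I/2$, the density is Lipschitz in these numbers in $L^1$, with a constant polynomial in $N$. Rounding each to $O(\ln N)$ bits thus costs at most a further $\delta$.

The total change in $L^1$ is $O(m\delta)\le\epsilon^2/4$. By Eq. (1), this adds at most $\epsilon/2$ to $H$. The upper bound in Eq. (14) follows.

### 5.2 A large family of experiments

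Split the bins into $q$ blocks of $L=\lfloor N/q\rfloor$ bins. Any bins left over are purely Gaussian. The first $q-1$ blocks will label the sources, and the last block will carry the information.

Fix an integer $d$ with $1\le d\le L^{q-2}$. In $\mathbb Z_L^{q-1}$, choose $d$ orbits of the shift by $(1,\dots,1)$. This gives $K=Ld$ distinct labels. Each label picks one bin from each of the first $q-1$ blocks, and each such bin belongs to exactly $d$ labels.

Put $\tau=1/(50d)$. The shift vector $a_k$ equals $\sqrt\tau$ on the bins of label $k$, and zero elsewhere in the first $q-1$ blocks. On the last block it equals $\sqrt{\tau/L}\;b_k$, with $b_k\in\{\pm1\}^L$.

For $q=3$ take the $u_k$ as in Section 2.2. For $q=4$ take them to be random signs. Their $q$-th cumulant is $\kappa=3/2$ or $\kappa=-2$, respectively.

Let $b$ be the $L\times K$ matrix with columns $b_k$. At least half of all sign matrices satisfy $\|b\|^2\le44K$. To see this, use $1/4$-nets of the two unit spheres, with at most $9^L$ and $9^K$ points. The norm $\|b\|$ is at most twice the maximum of $y^Tb\,y'$ over the nets [14]. For random signs, this maximum exceeds $\sqrt{11K}$ with probability at most $9^{2K}e^{-11K/2}<1/2$.

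For these matrices, adding the contributions of the blocks gives

$$\Big\|\sum_ka_ka_k^T\Big\|\le(q-1)\tau d+44\tau d\le1 .$$

We set $C_0=2I-\sum_ka_ka_k^T$. Each experiment then belongs to $\mathcal E_q$ and has total covariance exactly $2I$.

By Hoeffding's inequality, a fraction at most $e^{-LK/8}$ of all sign matrices differ from a given one in $LK/4$ entries or fewer. Greedy selection therefore yields at least

$$\tfrac12\,e^{LK/8} \tag{15}$$

experiments whose matrices differ pairwise in more than $LK/4$ entries.

### 5.3 A statistic that separates them

For vectors $z_k\in\mathbb R^L$, put $|z|^2=\sum_k|z_k|^2$ and

$$Q(Y)=\sum_k\Big(\prod_{i\in\text{label }k}Y_i\Big)\,\big(z_k\cdot Y_{\rm last}\big),$$

where $Y_{\rm last}$ is the last block. We evaluate its mean and variance under any $p_w$. The experiment itself is the case $w=(1,\dots,1)$.

*Mean.* Distinct bins are uncorrelated and $q\le4$, so the mean of a product of $q$ distinct bins equals their joint cumulant. Only source $k$ touches all the bins of label $k$. Hence

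$$\mathbb E\,Q=\frac{\kappa\,\tau^{q/2}}{\sqrt L}\sum_kw_k\,z_k\cdot b_k . \tag{16}$$

*Variance.* Write $Y=M\zeta$, with $MM^T=2I$. The components of $\zeta$ are independent and have unit variance. Each is either a standard normal or a normalized sum of copies of $u_k$. Their moments up to order $2q$ are bounded uniformly, and $\mathbb E\,\mathrm{He}_j(\zeta_i)=0$ for $1\le j<q$.

The polynomial $Q$ is multilinear, hence harmonic. Since $MM^T=2I$, the polynomial $Q(M\zeta)$ is harmonic in $\zeta$. It is therefore unchanged by the operator $e^{-\nabla^2/2}$, which turns monomials into products of Hermite polynomials. Consequently

$$Q(M\zeta)=\sum_{|\alpha|=q}\beta_\alpha\prod_i\mathrm{He}_{\alpha_i}(\zeta_i).$$

Evaluating the second moment for Gaussian $\zeta$ shows that $\sum_\alpha\alpha!\,\beta_\alpha^2=2^q|z|^2$.

For the actual $\zeta$, terms with different supports are uncorrelated. Indeed, take an index $i$ that appears in only one of the two terms. If $\alpha_i<q$, it contributes an independent factor of mean zero. If $\alpha_i=q$, that term depends on $\zeta_i$ alone and is independent of the other.

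At most three terms share a support, and each product has a bounded second moment. Therefore

$$\operatorname{Var}Q\le c_2|z|^2 . \tag{17}$$

*Separation.* For two experiments $b$ and $b'$ in the family, take $z=b-b'$. Then $|z|^2\ge LK/2$, and the means of $Q$ differ by $|\kappa|\tau^{q/2}|z|^2/\sqrt L$. Equations (3) and (17) give

$$H^2\ge c\,\min(1,K\tau^q)\ge c_1\min\big(1,L\,d^{\,1-q}\big). \tag{18}$$

Choose $\epsilon_0$ with $4\epsilon_0^2<c_1$. Let $d$ be the largest integer, not exceeding $L^{q-2}$, for which the right-hand side exceeds $4\epsilon^2$. The condition $m_q\le N^{q-1}$ ensures that $K=Ld\ge c\,m_q$.

Any two experiments in the family are now more than $2\epsilon$ apart, so no density is within $\epsilon$ of both. Taking the logarithm of Eq. (15) proves the lower bound in Eq. (14).

For (a), suppose that a report drops at least half of the sources of one of these experiments. Take $z_k=b_k$ for the dropped sources and $z_k=0$ for the others. Again $|z|^2\ge LK/2$, and Eq. (16) gives the same formula for the difference of means. Equation (18) then holds between $p$ and $p_w$, so the report fails.

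For (b), take $\epsilon=\epsilon_0$. All the experiments have the same covariance. The distributions of their individual bins depend only on the number of plus signs in each row of $b$, which leaves at most $(K+1)^L$ possibilities. For large $N$ this is smaller than Eq. (15). Two experiments therefore share all this information while being more than $2\epsilon_0$ apart. This completes the proof of Result 3. ∎

Statement (b) applies in particular to a covariance matrix supplemented by the skewness of each bin, however precisely these are given.

## 6. Application to PDF Uncertainties

Suppose that independent experiments publish reports with Hellinger errors $\epsilon_1,\epsilon_2,\dots$, and now write $\epsilon^2=\sum_j\epsilon_j^2$. The quantity $1-H^2/2$ is multiplicative for independent data. The true and reported global likelihoods therefore satisfy

$$H\big(P(\cdot|\lambda),\tilde P(\cdot|\lambda)\big)\le\epsilon\qquad\text{for every }\lambda . \tag{19}$$

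This holds for any parametrization of the PDFs and any perturbative order. A source shared between experiments should be exempted from sampling and reported by name. Adding it afterwards cannot increase $H$.

**Confidence levels.** For any set $A$ of outcomes, the triangle inequality in $L^2(A)$ gives

$$\Big|\sqrt{P(A|\lambda)}-\sqrt{\tilde P(A|\lambda)}\Big|\le\epsilon .$$

Consider an interval for an observable such as the $W$ cross section, obtained for instance from a Lagrange multiplier scan. If it has confidence level $1-\alpha$ under the reported likelihoods, its true level is at least $1-(\sqrt\alpha+\epsilon)^2$.

**Bayesian fits.** For any proper prior, the two joint densities of $(\lambda,x)$ differ by at most $2\epsilon$ in $L^1$. So do the two marginal densities of $x$. Moreover,

$$P(x)\,\big|P(\lambda|x)-\tilde P(\lambda|x)\big|\le\big|P(\lambda,x)-\tilde P(\lambda,x)\big|+\tilde P(\lambda|x)\,\big|\tilde P(x)-P(x)\big| .$$

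Integrating shows that the two posteriors differ by at most $2\epsilon$ in total variation, on average over data drawn from $P(x)$. This includes the reweighting of a given set of PDF replicas [15].

**Other error models.** Equation (19) survives any theory-dependent random operation on $Y$. It therefore covers Poisson counts with means $t_ie^{Y_i}$, provided the systematic uncertainties include a nonsingular Gaussian part $Z$.

It also covers errors proportional to the theory, such as that on the luminosity. Let $x_i=t_i(1+S_i)+\sigma_ig_i$, where $S=\sum_kV_k$, the $g_i$ are standard normal, and $|t_i|\le T_i$ for all theories considered. Apply the method to $Y_i=S_i+\sigma_ig_i/T_i$. The data are then distributed as $t_i(1+Y_i)$ plus independent Gaussian noise of variance $\sigma_i^2(1-t_i^2/T_i^2)$.

## CONCLUSION: GUIDELINES FOR REPORTING DATA

The full model remains the best thing to publish whenever that is practical. When it must be shortened, the results above support three additions to the Manifesto of Ref. [1]:

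- Large sources, and sources shared with other experiments, should be reported exactly.
- The remaining sources should be sampled and given multiplicities, with the Gaussian covariance adjusted as in Eq. (4).
- The report should state a bound on its own error, such as Eq. (5), which later fits can add in quadrature.

In the worst case this lowers the number of sources from at least $N^2/\epsilon^2$ to $N^{3/2}/\epsilon$, up to constants. No other format can improve on the resulting number of bits by more than a logarithm.

These statements have limits. They concern the likelihood integrated over independent sources, and not the likelihood profiled over them. Probabilities much smaller than $\epsilon^2$ are not reproduced with small relative error. Optimality is proved only in the range of $\epsilon$ stated in Result 3. Finally, the constants have not been optimized and are too large to guarantee a saving for a model with a few hundred sources. We have made no numerical tests, and the gain on existing data sets remains to be measured.
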